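\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Qg}{Q_{\mathrm{gain}}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\ds}{\frac{\dd}{\dd s}}

\begin{document}

\title[Weighted $C^1$ estimate under specular reflection]
{A short proof of the weighted $C^1$ estimate for the Boltzmann equation
with external fields and specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
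We study the Boltzmann equation with an external field in a strictly convex
domain with a specularly reflecting wall, and give a short proof of Cao's
weighted $C^1$ estimate. The proof uses an explicit norm on variations of a
trajectory which does not jump at reflections. It needs no charts, no products
of Jacobian matrices and no bound on the number of bounces. The original
statement omits two hypotheses, a bounded fourth derivative of the boundary and,
for the $C^1$ conclusion, a first order compatibility condition. We show that it
is false without either of them.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A dilute gas of charged particles in a bounded open set $\Omega\subset\R^3$ is
described by its density $F(t,x,v)$ in phase space. Under a prescribed field
$E(t,x)$ the density obeys
\begin{equation}\label{eq}
DF=Q(F,F),\qquad D:=\p_t+v\cdot\nabla_x+E\cdot\nabla_v .
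\end{equation}
The collision operator is $Q(F_1,F_2)=\Qg(F_1,F_2)-\nu(F_1)F_2$, with
\[
\Qg(F_1,F_2)(v)=\int_{\R^3}\!\int_{\mathbb S^2}B\,F_1(u')F_2(v')\,\dd\omega\,\dd u,
\qquad
\nu(F_1)(v)=\int_{\R^3}\!\int_{\mathbb S^2}B\,F_1(u)\,\dd\omega\,\dd u ,
\]
$u'=u-[(u-v)\cdot\omega]\omega$ and $v'=v+[(u-v)\cdot\omega]\omega$. The kernel is
$B=|v-u|^\kappa q_0(\frac{v-u}{|v-u|}\cdot\omega)$, where $0\le\kappa\le1$ and
$0\le q_0(y)\le C|y|$. We write $F=\sqrt\mu f$ with
$\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

The domain is $\Omega=\{\xi<0\}$, where $\xi\in C^3(\R^3)$,
$\p\Omega=\{\xi=0\}$ and $\nabla\xi\ne0$ on $\p\Omega$. Its outward normal is
$n=\nabla\xi/|\nabla\xi|$. We always assume strict convexity, a sign condition on
the field, and two derivatives of the field:
\begin{equation}\label{hyp}
\nabla^2\xi\ge C_\xi\,\mathrm{Id}>0\ \text{ on }\bar\Omega,\qquad
E\cdot n>C_E>0\ \text{ on }\p\Omega,\qquad \|E\|_{C^2_{t,x}}<\infty .
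\end{equation}
Let $\gamma_-,\gamma_0,\gamma_+$ be the parts of $\p\Omega\times\R^3$ on which
$n\cdot v$ is negative, zero and positive, and let
$\PP=(\bar\Omega\times\R^3)\setminus\gamma_0$. A function $\phi$ is called
\emph{specular} if
\begin{equation}\label{bc}
\phi(t,x,v)=\phi(t,x,R_xv)\ \text{ on }\gamma_-,\qquad R_xv:=v-2(n(x)\cdot v)n(x).
\end{equation}
The boundary condition is that $F$ be specular.

For $E=0$, continuity away from the grazing set $\gamma_0$ in convex domains is due
to Guo \cite{Guo10}, and weighted $C^1$ estimates to Guo, Kim, Tonon and Trescases
\cite{GKTT}. Cao treated fields satisfying \eqref{hyp}, first for diffuse
reflection \cite{CaoSIAM} and then for specular reflection \cite{Cao}. In the
specular case both \cite{GKTT} and \cite{Cao} compute the Jacobian of each bounce
in a moving chart, and then estimate a product of such matrices whose length tends
to infinity near $\gamma_0$. Our purpose is to prove the result of \cite{Cao}
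without this analysis.

We write $z=(x,v)$, $\nabla=\nabla_{x,v}$ for functions of $z$, and
$\lambda=\jv=\sqrt{1+|v|^2}$. Always $T\le1$. The constants $c,C$ and those in
$\lesssim$ and $\sim$ may depend on $\xi$, $E$, $B$ and the fixed exponents, but
not on $f_0$, $T$ or $\varpi$. The weight $\alpha$ of \cite{Cao} is a positive
constant outside a thin collar of $\p\Omega$. In the collar it is
\[
\alpha=\chi\Big(\big[|v\cdot\nabla\xi|^2+\xi^2-2(v\cdot\nabla^2\xi\, v)\xi
-2(E(t,\bar x)\cdot\nabla\xi(\bar x))\xi\big]^{1/2}\Big),
\]
where $\bar x$ is the nearest boundary point and the cutoff satisfies
$\chi(y)\sim\min\{1,y\}$. We use only the following consequence of \eqref{hyp}:
\begin{equation}\label{alpha}
\alpha(t,x,v)\sim\min\big\{1,\ |v\cdot\nabla\xi(x)|+\jv\sqrt{|\xi(x)|}\big\}.
\end{equation}

\begin{theorem}[Weighted $C^1$ estimate]\label{main}
Assume \eqref{hyp} and $\xi\in C^{3,1}$. Let $2<\beta<3$, $0<\theta<\frac14$ and
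$b\in\R$. Let $F_0=\sqrt\mu f_0\ge0$, where $f_0\in W^{1,\infty}(\Omega\times\R^3)$
is specular and
\[
M_0:=\|e^{\theta|v|^2}f_0\|_\infty<\infty,\qquad
M_1:=\Big\|\frac{\alpha^{\beta-1}}{\jv^{b}}\nabla_xf_0\Big\|_\infty
+\Big\|\frac{\alpha^{\beta-2}}{\jv^{b-2}}\nabla_vf_0\Big\|_\infty<\infty .
\]
There are $\varpi,T>0$, depending on $f_0$ only through an upper bound for $M_0$,
such that \eqref{eq}, \eqref{bc} has a unique solution $F=\sqrt\mu f$ on $[0,T]$
with $F(0)=F_0$. It is nonnegative and continuous on $[0,T]\times\PP$, and for
$0\le t\le T$
\begin{equation}\label{est}
\Big\|e^{-\varpi\jv t}\frac{\alpha^{\beta}}{\jv^{b+1}}\nabla_xf(t)\Big\|_\infty
+\Big\|e^{-\varpi\jv t}\frac{\alpha^{\beta-1}}{\jv^{b-1}}\nabla_vf(t)\Big\|_\infty
\lesssim M_1+M_0 .
\end{equation}
Suppose also that $f_0\in C^1(\bar\Omega\times\R^3)$. Then
$f\in C^1([0,T]\times\PP)$ if
\begin{equation}\label{compat}
v\cdot\nabla_xF_0+E(0,x)\cdot\nabla_vF_0\quad\text{is specular.}
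\end{equation}
If \eqref{compat} fails, then $f(t)\notin C^1(\Omega\times\R^3)$ for some $t\in(0,T]$.
\end{theorem}

This is \cite[Theorem 1]{Cao}, with all real $b$ in place of $b>1$, with $M_0$ in
place of a polynomial in $M_0$, and with two corrections. The statement as printed
there is false, for every admissible kernel, unless both are made.
\begin{enumerate}
\item[(i)] Only $\xi\in C^3$ is assumed in \cite{Cao}, although its proof uses more:
\cite[Lemma 7]{Cao} differentiates the second fundamental form twice.
Proposition \ref{counter} gives a domain which is $C^{3,\sigma}$ for every
$\sigma<1$ and in which the left side of \eqref{est} admits no bound in terms of
$M_0$ and $M_1$. So $C^{3,1}$ is optimal on the H\"older scale. Existence and
uniqueness do hold for $\xi\in C^3$.
\item[(ii)] Condition \eqref{compat} is absent from \cite{Cao}. It is necessary by
the last assertion of Theorem \ref{main}, and it is not automatic, as
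$F_0=-\xi(x)e^{-|v|^2}$ shows. For $E=0$ it is assumed in \cite{GKTT}. The need for
such a condition for free transport in a disk was shown in \cite{KoLee}.
\end{enumerate}

Solutions are understood through Duhamel's formula.

\begin{definition}\label{def}
For $z\in\PP$, the generalized characteristic $Z(s)=Z(s;t,z)=(X(s),V(s))$ satisfies
$Z(t)=z$ and solves $\dot X=V$, $\dot V=E(s,X)$ while $X\in\Omega$ (a \emph{flight}).
When $X$ reaches $\p\Omega$, $V$ is replaced by $R_XV$ (a \emph{bounce}). Put
\[
SF_0(t,z)=F_0(Z(0;t,z)),\qquad
\BB(F_1,F_2)(t,z)=\int_0^tQ(F_1,F_2)(s,Z(s;t,z))\,\dd s .
\]
A \emph{solution} is a specular function $F=\sqrt\mu f$ on $[0,T]\times\PP$ such
that $e^{\theta'|v|^2}f$ is bounded for some $\theta'>0$ and $F=SF_0+\BB(F,F)$.
\end{definition}

The proof has two new ingredients. The first is a norm $N$ on variations
$(\delta x,\delta v)$ of a characteristic. The variation of a function $\phi$ does
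not jump at a bounce if both $\phi$ and $D\phi$ are specular. We build $N$ from
three explicit functions of this kind and one Wronskian. Then $N$ is continuous at
every bounce and $|\dot N|\lesssim\jv N$ during flights. Gronwall's inequality gives
Theorem \ref{jacobi}, which contains the trajectory estimate
\cite[Theorem 2]{Cao}. The different weights on the two sides of \eqref{est} are
just lower and upper bounds for the norm dual to $N$. That norm is transported with
no loss of powers of $\alpha$, so Theorem \ref{main} follows from the contraction
principle. The second ingredient is the identity \eqref{virial}, which gives the
time integral of a negative power of $|\xi(X(s))|$ across any number of bounces.

The other ideas are borrowed. The velocity lemma goes back to Guo
\cite{GuoV,Guo10}. The factor $e^{-\varpi\jv t}$, the principle of the nonlocal to
local estimate and Lemma \ref{uint} come from \cite{GKTT}, and from \cite{CaoSIAM}
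when there is a field. Section \ref{s:local} uses Carleman's change of variables
and a time dependent Gaussian weight, both classical. Jacobi fields are a standard
tool for billiards; see \cite{Woj}. The quantities $r$ and $q$ in \eqref{qr} can be
viewed as linearized versions of the action--angle type variables used near
$\gamma_0$ by Lazutkin \cite{Laz} and by Hwang and Vel\'azquez \cite{HV}. No result
of these papers is assumed below. Sections \ref{s:local}--\ref{s:main} prove
Theorem \ref{main}; Section \ref{s:counter} serves only to justify (i).

\section{Local existence and the collision operator}\label{s:local}

In this section and the next, $\xi\in C^3$ suffices. We use that characteristics
are well defined, and that $H(s,Z(s;t,z))$ is continuous when $H$ is continuous and
specular. This is shown independently in Lemma \ref{velocity}. Assume from now on
that $\varpi T\le\theta/2$, and set
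\[
W(t,v)=\sqrt{\mu(v)}\,e^{-(\theta-\varpi t)\jv^2},\qquad
\|F\|=\sup_{[0,T]\times\PP}|F|/W .
\]

\begin{lemma}[Local existence]\label{local}
For large $\varpi$,
\begin{equation}\label{sup}
\|SF_0\|\le2M_0,\qquad \|\BB(F_1,F_2)\|\lesssim\varpi^{-1}\|F_1\|\|F_2\| .
\end{equation}
If $F_0\ge0$ is continuous and specular and $\varpi\ge C(1+M_0)$, there is a unique
solution on $[0,T]$. It is continuous and nonnegative, and $\|F\|\le4M_0$.
\end{lemma}

\begin{proof}
The weight $W$ does not jump at bounces, and $DW\ge\frac\varpi2\jv W$ for large
$\varpi$. Since $W(u')W(v')=W(u)W(v)$,
\[
|Q(F_1,F_2)|\lesssim\|F_1\|\|F_2\|\jv W\lesssim\varpi^{-1}\|F_1\|\|F_2\|\,DW .
\]
Integration along a characteristic gives \eqref{sup}. As $Q$ commutes with
orthogonal maps of $v$, it preserves specular functions. By dominated convergence
it preserves continuity on $[0,T]\times\PP$.

The same bounds hold for the gain and loss terms separately. Hence the map
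$F\mapsto SF_0+\BB(F,F)$, with $\Qg(F,F)$ replaced by $\Qg(|F|,|F|)$, is a
contraction on the continuous specular functions with $\|F\|\le4M_0$. Its fixed
point satisfies $\ds F+\nu(F)F\ge0$ along characteristics. So it is nonnegative,
and is therefore a solution.

Two solutions satisfy $F-\tilde F=\BB(F-\tilde F,F)+\BB(\tilde F,F-\tilde F)$. Apply
\eqref{sup} with a small $\theta'$ and a large $\varpi'$ in place of $\theta$ and
$\varpi$. This gives $F=\tilde F$ on successive intervals of length
$\theta'/(2\varpi')$.
\end{proof}

For derivatives of $Q$ we need the kernel $k_c(y)=|y|^{-1}e^{-c|y|^2}$.

\begin{lemma}\label{kernel}
If $|F|\le\sqrt\mu\,e^{-\theta|v|^2/2}$ and $H=\sqrt\mu\,\varphi$, then for some $c>0$
\[
|\Qg(F,H)|+|\Qg(H,F)|+|\nu(H)F|\lesssim\sqrt{\mu(v)}\int_{\R^3}k_c(v-u)|\varphi(u)|\,\dd u .
\]
\end{lemma}

\begin{proof}
For the last term use $|v-u|^\kappa\sqrt{\mu(u)}\,e^{-\theta|v|^2/2}\lesssim k_c(v-u)$.
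For the others, let $y=v'-v$ and $y_*=u'-v$ be the components of $u-v$ along and
across $\omega$. Polar coordinates give $\dd\omega\,\dd u=2|y|^{-2}\dd y_*\dd y$,
with $y\in\R^3$ and $y_*\in y^\perp$, and $B\lesssim|y||y+y_*|^{\kappa-1}$. The
measure $|y|^{-1}\dd y_*\dd y$ is the Dirac measure of $y\cdot y_*$ on $\R^6$, so it
is symmetric in $y$ and $y_*$. Thus both gain terms are at most
\[
C\sqrt{\mu(v)}\int_{\R^3}\frac{|\varphi(v+y)|}{|y|}
\int_{y^\perp}|y_*|^{\kappa-1}\sqrt{\mu(v+y+y_*)}\,e^{-\theta|v+y_*|^2/2}\,\dd y_*\,\dd y .
\]
The product of the two Gaussians is at most $e^{-c|y|^2-c|v+y_*|^2}$. Since
$-1\le\kappa-1\le0$, the integral over the plane is $O(e^{-c|y|^2})$.
\end{proof}

\section{Velocity lemma and the nonlocal to local estimate}

Define
\[
\rho=-\xi,\qquad w=D\rho=-v\cdot\nabla\xi,\qquad
g=-Dw=v\cdot\nabla^2\xi\,v+E\cdot\nabla\xi .
\]
By \eqref{hyp} we can fix a constant $K$ such that $G:=g+K\rho\sim\lambda^2$ on
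$\bar\Omega\times\R^3$. Put
\[
h=w^2+2\rho G,\qquad a=\sqrt h/\lambda .
\]
Then $\PP=\{h>0\}$ and, by \eqref{alpha},
\begin{equation}\label{sizes}
|w|\le\lambda a,\qquad \rho\lesssim a^2\lesssim1,\qquad \alpha\sim\min\{1,\lambda a\}.
\end{equation}
Since $Dh=-2wg+2wG+2\rho DG$, we have
\begin{equation}\label{Dh}
Dh=\rho m,\qquad m:=2(Kw+DG)=O(\lambda^3).
\end{equation}
In particular
\begin{equation}\label{logder}
|Dh|\lesssim\lambda h,\qquad |D\lambda|\lesssim1,\qquad |Da|\lesssim\lambda a .
\end{equation}
We extend $E$ to a $C^1$ field on $\R\times\R^3$, so that any flight can be prolonged
a little past its endpoints.

\begin{lemma}[Velocity lemma]\label{velocity}
For $(t,z)\in[0,T]\times\PP$ the characteristic exists on $[0,T]$ and has finitely
many bounces, all transversal. Along it $\langle V(s)\rangle\sim\jv$, and between
times $s$ and $s'$ each of $h,a,\alpha$ changes by a factor at most
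$Ce^{C\jv|s-s'|}$. The bounce times and the flights are locally $C^1$ functions of
$(t,z)$. If $H$ is continuous and specular, then $H(s,Z(s;t,z))$ is continuous in
$(s,t,z)$ and specular in $z$.
\end{lemma}

\begin{proof}
A bounce preserves $\lambda$ and $h$, so the bounds follow from \eqref{logder} and
\eqref{sizes}. Hence $|w|=\sqrt h$ is bounded below at the bounces of a given
characteristic. As $w$ changes sign during each flight and $\dot w=-g$ is bounded,
bounces cannot accumulate. The implicit function theorem gives the $C^1$
dependence. The last claim follows, because $H$ takes the same value on both sides
of a bounce.
\end{proof}

The nonlocal to local estimate consists of a velocity integral and a time integral.

\begin{lemma}\label{uint}
Let $\sigma>1$, $c>0$, $x\in\Omega$ and $d=\min\{1,\jv\sqrt{\rho(x)}\}$. Then
\[
\int_{\R^3}k_c(v-u)\,\alpha(t,x,u)^{-\sigma}\,\dd u\lesssim d^{1-\sigma}.
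\]
\end{lemma}

\begin{proof}
We may assume that $x$ is near $\p\Omega$, so that $|\nabla\xi|\sim1$. By
\eqref{alpha} and $\jv\lesssim\langle u\rangle\langle v-u\rangle$, the integrand is
at most $Ck_{c/2}(v-u)[1+(|u\cdot\nabla\xi|+\jv\sqrt\rho)^{-\sigma}]$. The integrals
of $k_{c/2}$ over planes are uniformly bounded. Integrating first over the planes
orthogonal to $\nabla\xi$, we obtain the bound $C+C(\jv\sqrt\rho)^{1-\sigma}$.
\end{proof}

\begin{lemma}\label{sint}
Let $0<p<1$, $l\ge1$ and $z\in\PP$. Then
\[
\int_0^t\jv\,e^{-l\jv(t-s)}\Big(\frac{a^2}{\rho}\Big)^p(s,Z(s;t,z))\,\dd s\lesssim l^{\sqrt p-1}.
\]
\end{lemma}

\begin{proof}
The function $w\rho^{1-p}$ tends to zero at each bounce, and during flights
\begin{equation}\label{virial}
\ds\big(w\rho^{1-p}\big)=(1-p)\,h\rho^{-p}-\big(g+2(1-p)G\big)\rho^{1-p}.
\end{equation}
Let $I$ be a time interval of length at most $1/\jv$. By Lemma \ref{velocity}, $a$ is
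comparable on $I$ to a constant $a_0$. Integrating \eqref{virial} over $I$ and using
\eqref{sizes}, we get
\[
\jv^2a_0^2\int_I\rho^{-p}\,\dd s\lesssim\jv a_0^{3-2p}+|I|\jv^2a_0^{2-2p}\lesssim\jv a_0^{2-2p}.
\]
Thus $\int_I\jv(a^2/\rho)^p\dd s\lesssim1$. Summing over consecutive intervals shows
that the integral in the lemma is $O(1)$, for every $p<1$. Use this bound with
$\sqrt p$ in place of $p$, and apply H\"older's inequality for the measure
$\jv e^{-l\jv(t-s)}\dd s$, whose mass is at most $1/l$.
\end{proof}

\section{A norm adapted to specular reflection}

Consider a $C^1$ family of characteristics, and let $\delta$ denote the derivative
with respect to the parameter at a fixed time. With $\zeta=(\delta x,\delta v)$ we
have $\delta\phi=\zeta\cdot\nabla\phi$ for any function $\phi(t,x,v)$. Let $\tau$ be
a bounce time, and let $Z^+$ and $Z^-$ be the flights after and before it. If $\phi$
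is $C^1$ and specular, then $\phi(\tau,Z^+(\tau))=\phi(\tau,Z^-(\tau))$.
Differentiating this identity and $\rho(X^\pm(\tau))=0$ gives
\begin{equation}\label{jump}
\delta\phi^+-\delta\phi^-=-(D\phi^+-D\phi^-)\,\delta\tau,\qquad
\delta\rho^\pm=-w^\pm\delta\tau .
\end{equation}
So $\delta\phi$ does not jump if $\phi$ and $D\phi$ are both specular. By \eqref{Dh},
$h$ has this property. We now construct a tangential position and a tangential
velocity which have it too. Set
\[
\nn=\frac{\nabla\rho}{|\nabla\rho|^2+\rho},\qquad v_\parallel=v-w\nn .
\]
On $\p\Omega$, $v_\parallel$ is the tangential part of $v$, so it is specular. We have
$Dv_\parallel=A(v,v)+E_\parallel$, where $E_\parallel=E+(E\cdot\nabla\xi)\nn$ and
$A=A_x$ is the symmetric bilinear map with
\[
A(v,v)=(v\cdot\nabla^2\xi\,v)\,\nn+(v\cdot\nabla\xi)(v\cdot\nabla_x)\nn .
\]
Define
\[
Y=x-\rho\,\nn,\qquad U=v_\parallel-2\rho A(\nn,v).
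\]
Expanding $A(v_\parallel,v_\parallel)=A(v,v)-2wA(\nn,v)+w^2A(\nn,\nn)$, we find
\begin{equation}\label{DYU}
DY=v_\parallel-\rho\,D\nn,\qquad
DU=A(v_\parallel,v_\parallel)-w^2A(\nn,\nn)+E_\parallel-2\rho\,D[A(\nn,v)] .
\end{equation}
Hence $Y$, $U$, $DY$ and $DU$ are specular. For the normal direction we use
\begin{equation}\label{qr}
q=w\,\delta\rho-2\rho\,\delta w,\qquad r=\delta h-\frac{\rho m}{h}\,q .
\end{equation}
Near the wall, $q/h$ measures how much of the variation of $(\rho,w)$ is a shift in
time, and $r$ is the variation of $h$ with that shift removed. Finally, let
$|\zeta|_\lambda=|\delta x|+|\delta v|/\lambda$ and
\begin{equation}\label{N}
N=N(t,z;\zeta)=\rho|\zeta|_\lambda+|\delta Y|+\frac{|\delta U|}{\lambda}
+\frac{|q|}{\lambda a}+\frac{|r|}{\lambda^2a}.
\end{equation}

\begin{lemma}\label{nojump}
$N$ does not jump at bounces.
\end{lemma}

\begin{proof}
By \eqref{jump}, $\delta Y$, $\delta U$ and $\delta h$ do not jump, and neither do
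$\lambda$ and $a$. At a bounce $\rho=0$, so $r=\delta h$ and $q=-w^2\delta\tau$ on
both sides.
\end{proof}

We shall repeatedly use that a polynomial $\phi$ in $v$ of degree at most $k$, with
coefficients bounded in $C^1_{t,x}$, satisfies
\begin{equation}\label{poly}
|\phi|\lesssim\lambda^k,\qquad |\delta\phi|\lesssim\lambda^k|\zeta|_\lambda,\qquad
|D\phi|\lesssim\lambda^{k+1}.
\end{equation}

\begin{lemma}\label{compare}
Let $\hat r=w\,\delta w+G\,\delta\rho=\frac12\delta h-\rho\,\delta G$. Then
\begin{equation}\label{equiv}
|\delta x|+\frac{|\delta v_\parallel|}{\lambda}+a|\zeta|_\lambda
+\frac{|\delta h|+|\hat r|}{\lambda^2a}
\ \lesssim\ N\ \lesssim\ \frac{|\delta x|}{a}+\frac{|\delta v|}{\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sizes} and \eqref{poly},
\[
|q|\lesssim\lambda a|\zeta|_\lambda,\qquad |r-\delta h|\lesssim\lambda|q|,\qquad
|\delta h|\lesssim\lambda^2(|\delta x|+a|\zeta|_\lambda).
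\]
The first three terms of $N$ are $O(|\zeta|_\lambda)$, so the upper bound follows.

For the lower bound, $|q|\le\lambda aN$ gives $|\delta h|\lesssim\lambda^2aN$. Therefore
\begin{equation}\label{rhat}
|\hat r|\lesssim\lambda^2(aN+\rho|\zeta|_\lambda)\lesssim\lambda^2N .
\end{equation}
Solving the definitions of $q$ and $\hat r$ for $\delta\rho$ and $\delta w$, we get
\begin{equation}\label{invert}
h\,\delta\rho=2\rho\hat r+wq,\qquad h\,\delta w=w\hat r-Gq .
\end{equation}
As $h=\lambda^2a^2$, this yields $|\delta\rho|\lesssim N$ and
$|\delta w|\lesssim\lambda N/a$. Now vary, in this order,
\[
x=Y+\rho\,\nn,\qquad v_\parallel=U+2\rho A(\nn,v),\qquad v=v_\parallel+w\nn ,
\]
and use $\rho|\zeta|_\lambda\le N$. We obtain $|\delta x|\lesssim N$,
$|\delta v_\parallel|\lesssim\lambda N$ and $|\delta v|\lesssim\lambda N/a$. Hence
$a|\zeta|_\lambda\lesssim N$ and $\rho|\zeta|_\lambda\lesssim aN$, and the first
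inequality in \eqref{rhat} gives $|\hat r|\lesssim\lambda^2aN$.
\end{proof}

\section{Derivative estimate for the generalized characteristics}

\begin{theorem}\label{jacobi}
Let $\xi\in C^{3,1}$ and $0\le s\le t\le T$, and suppose that $x$ and $X(s;t,z)$ lie
in $\Omega$. Then for all $\zeta\in\R^6$
\begin{equation}\label{gronwall}
N\big(s,Z(s;t,z);\nabla_zZ(s;t,z)\zeta\big)\le e^{C\jv(t-s)}N(t,z;\zeta).
\end{equation}
In particular, with $\alpha=\alpha(t,x,v)$,
\[
\frac{\alpha}{\jv}|\nabla_xX(s)|+\jv|\nabla_vX(s)|
+\frac{\alpha^2}{\jv^3}|\nabla_xV(s)|+\frac{\alpha}{\jv}|\nabla_vV(s)|\lesssim e^{C\jv(t-s)}.
\]
\end{theorem}

\begin{proof}
The second assertion follows from \eqref{gronwall}, \eqref{equiv},
Lemma \ref{velocity} and $a\gtrsim\alpha/\lambda$. By Lemma \ref{nojump}, it is
enough to prove \eqref{gronwall} on a compact part of one flight. There we may take
$\xi$ smooth, provided the constants involve at most four derivatives of $\xi$.
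Indeed, the flight does not depend on $\xi$, and $N$ contains only three
derivatives of $\xi$, so we can mollify $\xi$ in the definition of $N$ and pass to
the limit. Then \eqref{poly} applies also to $D\nn$, $D[A(\nn,v)]$ and $m$, with
$k=1,2,3$ respectively.

During a flight $\ds\delta\phi=\delta(D\phi)$. We treat the five terms of \eqref{N}
using \eqref{sizes}, \eqref{poly} and \eqref{equiv}. Since $\ds\delta x=\delta v$ and
$\ds\delta v=\nabla_xE\,\delta x$,
\[
\Big|\ds\big(\rho|\zeta|_\lambda\big)\Big|\lesssim(|w|+\lambda\rho)|\zeta|_\lambda\lesssim\lambda N .
\]
By \eqref{DYU},
\begin{align*}
|\delta(DY)|&\lesssim|\delta v_\parallel|+\lambda|\delta x|+\lambda\rho|\zeta|_\lambda\lesssim\lambda N,\\
|\delta(DU)|&\lesssim\lambda|\delta v_\parallel|+|w\,\delta w|+\lambda^2|\delta x|
+\lambda^2\rho|\zeta|_\lambda\lesssim\lambda^2N .
\end{align*}
Next, $\ds\delta\rho=\delta w$ and $\ds\delta w=-\delta g$ give
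\[
\dot q=-g\,\delta\rho-w\,\delta w+2\rho\,\delta g
=-\hat r+\rho\,(K\delta\rho+2\delta g),
\qquad\text{so}\qquad|\dot q|\lesssim\lambda^2aN .
\]
Finally, by \eqref{Dh} and the first identity in \eqref{invert},
\[
\dot r=m\,\delta\rho+\rho\,\delta m-\frac{wmq}{h}-\rho\ds\Big(\frac{mq}{h}\Big)
=\rho\Big[\frac{2m\hat r}{h}+\delta m-\ds\Big(\frac{mq}{h}\Big)\Big].
\]
By \eqref{logder}, the bracket is bounded by a constant times
\[
\frac{\lambda^3|\hat r|}{h}+\lambda^3|\zeta|_\lambda+\frac{\lambda^4|q|+\lambda^3|\dot q|}{h}
\lesssim\frac{\lambda^3N}{a}.
\]
As $\rho\lesssim a^2$, we get $|\dot r|\lesssim\lambda^3aN$. The factors $\lambda$ and
$a$ in \eqref{N} have logarithmic derivatives $O(\lambda)$. Altogether
$|\dot N|\lesssim\lambda N$ almost everywhere, and Gronwall's inequality gives
\eqref{gronwall}.
\end{proof}

\section{Weighted $C^1$ estimate}\label{s:main}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
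Recall that $\varpi$ is large and $\varpi T\le\theta/2$. We may assume $M_0>0$.

\medskip\noindent\textit{Step 1. The function space.}
Let $\Psi=\sqrt\mu\,\lambda^be^{\varpi\lambda t}$ and
\[
\GG H(t,z)=\frac{\alpha^{\beta-1}}{\Psi}\sup_{N(t,z;\zeta)\le1}|\zeta\cdot\nabla H(t,z)|,
\qquad [H]=\sup_{0\le t\le T}\|\GG H(t)\|_\infty .
\]
Dualizing \eqref{equiv} and using $a\gtrsim\alpha/\lambda$, we get
\begin{equation}\label{dual}
\frac{\alpha^\beta}{\lambda}|\nabla_xH|+\lambda\alpha^{\beta-1}|\nabla_vH|
\ \lesssim\ \Psi\,\GG H\ \lesssim\
\alpha^{\beta-1}|\nabla_xH|+\lambda^2\alpha^{\beta-2}|\nabla_vH| .
\end{equation}
Let $\XX$ be the Banach space of continuous specular functions $F$ on
$[0,T]\times\PP$ such that each $F(t)$ is locally Lipschitz in $\Omega\times\R^3$ and
$\|F\|+[F]<\infty$.

\medskip\noindent\textit{Step 2. Transport.}
Let $H(s)$ be continuous and specular on $\PP$ and locally Lipschitz in
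$\Omega\times\R^3$. For $t>s$ put $H_s(t,z)=H(s,Z(s;t,z))$, and let
$\Sigma=\{z\in\Omega\times\R^3:X(s;t,z)\in\p\Omega\}$. Off $\Sigma$, the map
$Z(s;t,\cdot)$ is a local $C^1$ diffeomorphism, with inverse $Z(t;s,\cdot)$. Locally
$\Sigma=\{\tau=s\}$ for a bounce time $\tau$. As $z$ varies, the flight following
that bounce undergoes every possible variation, so $\nabla_z\tau\ne0$ by the second
identity in \eqref{jump}. Thus $\Sigma$ is a relatively closed $C^1$ hypersurface.

The function $H_s(t)$ is continuous, and locally Lipschitz off $\Sigma$. If its
pointwise gradient is locally integrable, it is the distributional gradient: when
we integrate by parts on the two sides of $\Sigma$, the boundary terms cancel.

Since $\varpi t\le1$, we have $D\log\Psi\ge(\varpi-C)\lambda$, and $\Psi$ does not
jump at bounces. The chain rule, Theorem \ref{jacobi} and Lemma \ref{velocity}
therefore give, for large $\varpi$ and almost every $z$,
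\begin{equation}\label{transport}
\GG H_s(t,z)\lesssim e^{-c\varpi\jv(t-s)}\,\GG H(s,Z(s;t,z)).
\end{equation}
Take $s=0$ and $H=F_0$. By \eqref{dual} and
$\nabla_vF_0=\sqrt\mu\,(\nabla_vf_0-\frac v2f_0)$, we have $SF_0\in\XX$ and
\begin{equation}\label{linear}
[SF_0]\lesssim M_1+M_0 .
\end{equation}

\medskip\noindent\textit{Step 3. The collision term.}
Let $F_1,F_2\in\XX$, $Q=Q(F_1,F_2)$ and $\Lambda=\|F_1\|[F_2]+[F_1]\|F_2\|$. By
\eqref{dual},
\begin{equation}\label{grad}
|\nabla_xF_i|\lesssim[F_i]\Psi\lambda\,\alpha^{-\beta},\qquad
|\nabla_vF_i|\lesssim[F_i]\Psi\lambda^{-1}\alpha^{1-\beta}.
\end{equation}
These bounds decay like a Gaussian in $v$, locally uniformly in $x\in\Omega$. Taking
$u-v$ as the integration variable, we see that $Q(t)$ is locally Lipschitz in
$\Omega\times\R^3$, and that it is $C^1$ there if $F_1(t)$ and $F_2(t)$ are. Moreover
\[
\nabla Q=(\mathcal K_x,\mathcal K_v)-\nu(F_1)\nabla F_2,\qquad
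(\mathcal K_x,\mathcal K_v):=\Qg(\nabla F_1,F_2)+\Qg(F_1,\nabla F_2)-\nu(\nabla F_1)F_2 .
\]
The values of $\lambda^{b\pm1}e^{\varpi\lambda t}$ at $u$ and at $v$ have ratio at
most $Ce^{2|u-v|}$, which $k_c$ absorbs when $c$ is decreased. Hence \eqref{grad},
Lemma \ref{kernel}, and Lemma \ref{uint} with $\sigma=\beta$ and $\sigma=\beta-1>1$
give
\[
|\mathcal K_x|\lesssim\Lambda\Psi\lambda\,d^{1-\beta},\qquad
|\mathcal K_v|\lesssim\Lambda\Psi\lambda^{-1}d^{2-\beta}.
\]
Also $|\nu(F_1)|\lesssim\lambda\|F_1\|$, and $1+\alpha/d\lesssim a/\sqrt\rho$ by
\eqref{sizes}. Using the upper bound in \eqref{dual} for the part
$(\mathcal K_x,\mathcal K_v)$, we obtain
\begin{equation}\label{GQ}
\GG Q\lesssim\Lambda\lambda\Big[\Big(\frac\alpha d\Big)^{\beta-1}
+\Big(\frac\alpha d\Big)^{\beta-2}+1\Big]
\lesssim\Lambda\lambda\Big(\frac{a^2}{\rho}\Big)^p,\qquad p:=\frac{\beta-1}{2}<1 .
\end{equation}
By \eqref{transport}, \eqref{GQ} and Lemma \ref{sint} with $l=c\varpi$,
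\[
\int_0^t\GG Q_s(t,z)\,\dd s\lesssim\varpi^{\sqrt p-1}\Lambda\qquad\text{for a.e.\ }z .
\]
In particular $\nabla Q_s(t)$ is locally integrable for almost every $s$. By Step 2
and Fubini's theorem, $\int_0^t\nabla Q_s\,\dd s$ is the distributional gradient of
$\BB(F_1,F_2)(t)$. Thus $\BB(F_1,F_2)\in\XX$ and
\begin{equation}\label{bilinear}
[\BB(F_1,F_2)]\lesssim\varpi^{\sqrt p-1}\big(\|F_1\|[F_2]+[F_1]\|F_2\|\big).
\end{equation}

\medskip\noindent\textit{Step 4. The fixed point.}
Give $\XX$ the norm $\|F\|_\XX=\|F\|+\frac{M_0}{M_0+M_1}[F]$. By \eqref{sup},
\eqref{linear} and \eqref{bilinear},
\[
\|SF_0\|_\XX\le C_0M_0,\qquad
\|\BB(F_1,F_2)\|_\XX\le C_1\varpi^{\sqrt p-1}\|F_1\|_\XX\|F_2\|_\XX ,
\]
with $C_0,C_1$ independent of $f_0$. Choose $\varpi$ so large that Lemma \ref{local}
applies and $8C_0C_1M_0\varpi^{\sqrt p-1}\le1$, and then $T\le\theta/(2\varpi)$. The
map $F\mapsto SF_0+\BB(F,F)$ is a contraction of the ball $\|F\|_\XX\le2C_0M_0$. Its
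fixed point is the solution of Lemma \ref{local}, and $[F]\le2C_0(M_0+M_1)$. Now
\eqref{est} follows from the lower bound in \eqref{dual}, because
$\nabla_vf=\mu^{-1/2}\nabla_vF+\frac v2f$ and $|f|\le4M_0e^{-\theta|v|^2/2}$.

\medskip\noindent\textit{Step 5. Continuity of the derivatives.}
Let $\XX^1$ be the closed subspace of those $F\in\XX$ with
$F(t)\in C^1(\Omega\times\R^3)$ for $0<t\le T$, and let
$f_0\in C^1(\bar\Omega\times\R^3)$. We make two claims.

\smallskip
(a) \emph{If $F\in\XX^1$, then $\nabla\BB(F,F)$ is continuous on $[0,T]\times\PP$.}
Each $\nabla Q(s)$ is now continuous, so \eqref{GQ} holds everywhere and
\eqref{transport} holds whenever $s$ is not a bounce time. Let $(t_j,z_j)\to(t,z)$ in
$[0,T]\times\PP$. The functions $s\mapsto\mathbf 1_{s<t_j}\nabla Q_s(t_j,z_j)$
converge to $\mathbf 1_{s<t}\nabla Q_s(t,z)$ for all but finitely many $s$. They are
bounded in $L^{1/\sqrt p}(0,T)$ by Lemma \ref{sint}, applied with exponent
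$\sqrt p$. By Vitali's theorem their integrals converge.

\smallskip
(b) \emph{If \eqref{compat} holds, then $SF_0\in C^1([0,T]\times\PP)$. Otherwise
$SF_0\notin\XX^1$.}
We need only look near points with $X(0;t,z)\in\p\Omega$. Let $\tau(t,z)$ be the
bounce time near $0$, possibly negative, and let $Z^\pm$ be the adjacent flights,
prolonged. Extend $F_0$ to a $C^1$ function on $\R^6$. The functions
$\Phi^\pm(t,z)=F_0(Z^\pm(0))$ are $C^1$. We have $SF_0=\Phi^+$ where $\tau\le0$ and
$SF_0=\Phi^-$ where $\tau\ge0$. On $\{\tau=0\}$ the two functions agree, and by
\eqref{jump}
\[
\nabla_{t,z}\Phi^+-\nabla_{t,z}\Phi^-=-(DF_0^+-DF_0^-)\nabla_{t,z}\tau .
\]
Under \eqref{compat} the right side vanishes, so $SF_0$ is $C^1$. Suppose instead
that \eqref{compat} fails at $z_0\in\gamma_-$. For small $t>0$ the point
$z=Z(t;0,z_0)$ is interior, and $\nabla_z\tau\ne0$ there by Step 2. So
$\nabla SF_0(t)$ jumps at $z$.

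\smallskip
If \eqref{compat} holds, (a) and (b) show that the contraction of Step 4 preserves
$\XX^1$, so $F\in\XX^1$. Then $\nabla F$ is continuous on $[0,T]\times\PP$, again by
(a) and (b), and so is $\p_tF=Q(F,F)-v\cdot\nabla_xF-E\cdot\nabla_vF$. Conversely, if
$F\in\XX^1$, then $SF_0=F-\BB(F,F)\in\XX^1$ by (a), and \eqref{compat} holds by (b).
\end{proof}

\section{Failure of the estimate in $C^3$ domains}\label{s:counter}

We make nearly grazing orbits of a ball unstable by raising the curvature at their
points of impact. Such local perturbations are a familiar device in billiards;
compare \cite{Hal,BDLGT}.

\begin{proposition}\label{counter}
Let $E(t,x)=x$. There is a function $\xi$, of class $C^{3,\sigma}$ for every
$\sigma<1$, which satisfies \eqref{hyp} and has the following property. For every
admissible kernel, all $\beta,b,\theta,\varpi$ and every small $T>0$, the left side
of \eqref{est} is unbounded over $t\in[0,T]$ and nonnegative
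$f_0\in C_c^\infty(\Omega\times\R^3)$ with $M_0+M_1\le1$.
\end{proposition}

\begin{proof}
\textit{Step 1. Orbits of the unit ball.}
Flights and bounces preserve the relation $|V|=|X|$. In a plane through the origin,
the flights with $|V|=|X|$ and angular momentum $J=X\wedge V\in(0,1)$ are, up to
rotation and time translation, $X(s)=\sqrt J(\cosh s,\sinh s)$. Write $J=\cos\e$.
Such a flight stays in the unit disk for the time $L$ given by $\cosh L=1/J$. It
sweeps out the angle $\e$ and meets the circle with normal speed $\sin\e$. Also
$L/\e\to1$ as $\e\to0$.

\medskip\noindent\textit{Step 2. The domain.}
For $k\ge k_0$ let $\e_k=e^{-k}$ and $\eta_k=k^4\e_k^2$. For integers $j$ with
$|j|\e_k\le1$, let $x_{k,j}$ be the point of the unit sphere with longitude $1/k$ and
latitude $j\e_k$. Take a smooth $\chi_0:\R\to[0,1]$ supported in $(-\frac14,\frac14)$
and equal to $1$ near $0$, and put
\[
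\xi(x)=\frac{|x|^2-1}{2}+\sum_{k\ge k_0}\sum_j\frac{\eta_k}{2}|x-x_{k,j}|^2\,
\chi_0\Big(\frac{|x-x_{k,j}|}{\e_k}\Big).
\]
For large $k_0$ the summands have disjoint supports. The $k$th inner sum has
$C^{3,\sigma}$ norm $O(k^4\e_k^{1-\sigma})$, which is summable for $\sigma<1$. So
$\xi$ has the stated regularity, and \eqref{hyp} holds if $k_0$ is large.

Fix $k$ and write $\e=\e_k$, $\eta=\eta_k$. Let $Z_k(s)$, $0\le s\le\frac12$, be the
orbit of Step 1 which bounces at $x_{k,j}$ at time $(j+\frac12)L$. It meets only the
supports of the $k$th sum. Let $y$ be the distance from $X_k(s)$ to the nearest
$x_{k,j}$. During flights $\frac{\dd^2}{\dd s^2}|X|^2=4|X|^2\ge2$, so
$1-|X_k(s)|^2\gtrsim\e y$, while the perturbation of $\xi$ is at most $\eta\e y$. Thus
the flights remain in $\Omega$. The normals at the $x_{k,j}$ are unchanged, so $Z_k$
is a characteristic of $\Omega$. Along it $\alpha\sim\e$, by Lemma \ref{velocity}.

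\medskip\noindent\textit{Step 3. Instability.}
Vary $Z_k$ within its meridian plane, keeping $|V|=|X|$. The varied orbits stay in
this plane, since $\xi$ is symmetric about it near each $x_{k,j}$. Let $\varphi_j$ be
the latitude of the $j$th bounce and $J_j$ the angular momentum after it. The
boundary is tangent to the sphere at $x_{k,j}$, and
$x\wedge\nabla\xi=\eta\,x_{k,j}\wedge x$ nearby. Step 1 and the reflection law
$J_j-J_{j-1}=-2(V^-\cdot n)\,X\wedge n$ therefore give
\[
\delta\varphi_{j+1}-\delta\varphi_j=-\frac{\delta J_j}{\sin\e},\qquad
\delta J_j-\delta J_{j-1}=-2\eta\sin\e\;\delta\varphi_j .
\]
So $\delta\varphi_{j+1}-2\delta\varphi_j+\delta\varphi_{j-1}=2\eta\,\delta\varphi_j$.
Take the solution $\delta\varphi_j=\vartheta^{-j}$, where
\[
\vartheta=1+\eta+\sqrt{2\eta+\eta^2}\ge1+k^2\e .
\]
Then $\delta J_j$ and the variations of the flight durations are constant multiples
of $\vartheta^{-j}$. After a time translation of the varied orbits, so are the
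variations of the bounce times. The resulting variation $\zeta(s)$ of $Z_k(s)$ is
nonzero, and $\zeta(s+L)$ is a rotation of $\vartheta^{-1}\zeta(s)$. Normalize
$|\zeta(0)|=1$. For large $k$ choose a multiple $t_k$ of $L$ in $[T/2,T]$. Then
$|\zeta(t_k)|\le e^{-cTk^2}$.

\medskip\noindent\textit{Step 4. The data.}
Fix a smooth $\psi\ge0$ supported in the open unit ball of $\R^6$, small in $C^1$,
with $\psi(0)>0$. Let $F_0(z)=\ell\,\psi((z-Z_k(0))/\ell)$. For small $\ell>0$ we have
$M_0+M_1\le1$ and $M_0\lesssim\ell$. By Lemma \ref{local}, which needs only
$\xi\in C^3$, the solution is $F=SF_0+O(\ell^2)$. With $z_k=Z_k(t_k)$, it follows that
\[
F(t_k,z_k)-F\big(t_k,z_k+\ell\zeta(t_k)\big)=\ell\,\psi(0)+o(\ell)\qquad(\ell\to0).
\]
Fix a small ball around $z_k$ on which $\alpha\sim e^{-k}$ and $|v|\le2$. For small
$\ell$, the Lipschitz constant of $F(t_k)$ on this ball is at least $ce^{cTk^2}$. So
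the left side of \eqref{est} is at least $c\,e^{-3\varpi}e^{cTk^2-\beta k}$, which
tends to infinity with $k$.
\end{proof}

\end{document}
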